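\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\epsilon}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tm}{\tilde{\mu}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cl}{cl}

\begin{document}

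\title[Fibres of Gelfand-Zeitlin systems]{On the fibres of the complex Gelfand-Zeitlin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the irreducible components of every fibre of the Gelfand-Zeitlin system, on every adjoint orbit of $\fgl(n,\C)$ and of $\fso(n,\C)$. We partition $\fgl(n,\C)$ into smooth, irreducible, Lagrangian subvarieties of adjoint orbits, indexed by interlacing chains of partitions. We partition $\fso(n,\C)$ into smooth isotropic subvarieties, and use skew-Hermitian forms over power series to find their dimensions and numbers of connected components. We then count the components of each fibre by Kostant's partition function and a signed analogue of it, and find which orthogonal fibres contain strongly regular elements.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Kostant and Wallach \cite{KW1, KW2} introduced a complex form of the Gelfand-Zeitlin integrable system on $\fgl(n)=\fgl(n,\C)$. Its moment map $\Phi$, the Kostant-Wallach map, records the characteristic polynomials of the upper left corners $x_1,\dots,x_n$ of a matrix $x$. There is a parallel system on the skew-symmetric matrices $\fso(n)$, for which $\Phi$ also records the Pfaffians of the corners of even size.

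Most of what is known about the fibres of $\Phi$ concerns the strongly regular set, where $d\Phi$ is surjective. For $\fgl(n)$, the components of the strongly regular part of a fibre were found by Colarusso \cite{Col} and by Bielawski and Pidstrygach \cite{BP}, and Colarusso and Evens \cite{CE1} integrated the flows algebraically on covers of strata of the strongly regular set. However, this set sees little of a very singular fibre. It meets only $2^{n-1}$ components of the nilfibre $\Phi^{-1}(0)$ of $\fgl(n)$, and it misses the nilfibre of $\fso(n)$ for $n\ge 4$ \cite{CE3}. Ovsienko \cite{Ov} proved that the nilfibre of $\fgl(n)$ is equidimensional, and it is studied directly for $n\le 4$ in \cite{BM}. For $\fso(n)$, the fibres are described in \cite{CE3} when consecutive corners have disjoint spectra. In this paper we find the components of all fibres, on all adjoint orbits, for both Lie algebras.

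To state the results, write $\nu\prec\lambda$ if the partitions $\nu$ and $\lambda$ interlace, so that $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. A \emph{chain} is a sequence of partitions
$$
\emptyset=\lambda^0\succ\nu^1\prec\lambda^1\succ\nu^2\prec\lambda^2\succ\dots\succ\nu^n\prec\lambda^n ,
$$
and its \emph{degree} is $(|\lambda^1|,\dots,|\lambda^n|)$. A \emph{pattern} for $\fgl(n)$ is a family $P$ of chains $(\lambda^i(z),\nu^i(z))$, one for each $z\in\C$, with $\sum_z|\lambda^i(z)|=i$ for all $i$. The \emph{type at $z$} of an operator is the partition formed by the sizes of its Jordan blocks with eigenvalue $z$. Let $T_i(x)$ be the largest subspace of $\C^{i-1}\subset\C^i$ that is stable under $x_i$. The \emph{stratum} $S_P$ consists of the matrices $x$ such that, for all $i$ and $z$, the types at $z$ of $x_i$ and $x_i|_{T_i(x)}$ are $\lambda^i(z)$ and $\nu^i(z)$.

\begin{thm}[Theorem \ref{thm_gl}]
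\label{thm_intro1}
The strata $S_P$ partition $\fgl(n)$, and each is a nonempty, smooth, irreducible, Lagrangian subvariety of an adjoint orbit. For every orbit $\cO$ and every $c$, the irreducible components of $\Phi^{-1}(c)\cap\cO$ are the closures in $\cO$ of the strata that it contains.
\end{thm}

For $\fso(n)$, let $\C_+$ be a set containing one element of each pair $\pm z\neq 0$. A pattern now consists of a chain for each $z\in\C_+$, together with the sequence of types of the corners at $0$. From this sequence we read off two nonnegative integers, the defect $\df(P)$ and the number $\cl(P)$ of closed clusters (Section \ref{sec_orthpatterns}).

\begin{thm}[Theorem \ref{thm_so}]
\label{thm_intro2}
The strata $S_P$ partition $\fso(n)$. Each is a smooth isotropic subvariety of an orbit $\cO$, has pure dimension $\frac12\dim\cO-\df(P)$, and has exactly $2^{\cl(P)}$ connected components. The irreducible components of $\Phi^{-1}(c)\cap\cO$ are the closures in $\cO$ of those connected components of strata of defect zero that it contains.
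\end{thm}

These theorems give a formula for the number of components on any orbit (Theorem \ref{thm_count}). For a whole fibre the formula is especially simple. Given $d=(d_1,\dots,d_n)$, let $K(d)$ be the number of arrays $(a_{ij})_{1\le i<j\le n+1}$ of nonnegative integers such that
\begin{equation}
\label{eq_K}
\sum_{i\le r<j}a_{ij}=d_r\qquad(1\le r\le n).
\end{equation}
This is Kostant's partition function of type $A_n$. Let $K_0(d)$ be the number of pairs formed by an array $(a_{ij})_{1\le i<j\le n+1}$ of nonnegative integers and signs $\sigma_1,\dots,\sigma_{n+1}\in\{\pm1\}$ such that
\begin{equation}
\label{eq_K0}
\begin{gathered}
(\sigma_1+\dots+\sigma_r)^2+2\sum_{i\le r<j}a_{ij}=d_r\qquad(1\le r\le n),\\
a_{ij}=0\text{ if }\sigma_i=\sigma_j,\qquad \sigma_1+\dots+\sigma_n\in\{0,1\},\qquad\sigma_{n+1}=(-1)^n.
\end{gathered}
\end{equation}
A point $c$ in the target of $\Phi$ prescribes characteristic polynomials $p_1,\dots,p_n$. Let $d_i(z)$ be the multiplicity of $z$ as a root of $p_i$, let $d(z)=(d_1(z),\dots,d_n(z))$, and let $\pi(c)$ be the number of even $i$ with $2\le i\le n$ and $p_i(0)\ne0$.

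\begin{thm}[Theorems \ref{thm_flat} and \ref{thm_count}]
\label{thm_intro3}
For both Lie algebras $\Phi$ is flat. The number of irreducible components of $\Phi^{-1}(c)$ is
$$
\prod_{z\in\C}K(d(z))\ \text{ for }\fgl(n),\qquad
2^{-\pi(c)}K_0(d(0))\prod_{z\in\C_+}K(d(z))\ \text{ for }\fso(n).
$$
\end{thm}

Thus the nilfibre of $\fgl(n)$ has $1,2,7,40,357,4820,\dots$ components. These numbers count Tesler matrices (see \cite{MMR}). The nilfibre of $\fso(n)$ has $2,3,10,22,110$ components for $n=3,\dots,7$. We also show that a fibre for $\fso(n)$ contains strongly regular elements exactly when no two consecutive $p_i$ are both divisible by $t^3$, and we count the components that contain them (Theorem \ref{thm_sreg}). This is the orthogonal counterpart of the count in \cite{Col, BP}. Describing the orthogonal strongly regular set is one of the goals set out in \cite{CE3}.

Our method is to regard $t-x_i$ as a matrix over power series in $t-z$, obtained from $t-x_{i-1}$ by adding a row and a column. For $\fgl(n)$ we add the row first and the column second, and each step is linear. For $\fso(n)$ at $z=0$ the row determines the column and the equations are quadratic. Their solutions involve square roots, which can be permuted as the smaller corners move. The key step is Proposition \ref{prop_height}, which computes the type and the discriminants of a bordered skew-Hermitian matrix. We then keep track of the square roots by quadratic character sums over finite fields.

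Several earlier results are close to ours. Bielawski and Pidstrygach \cite{BP} identify matrices with a cyclic vector with based rational maps to a flag variety. Kostant's partition function counts the components of the central fibres of the corresponding zastava spaces (see \cite{BFG}). Together with Ovsienko's theorem, this suggests another route to the first formula of Theorem \ref{thm_intro3}, although it concerns only regular elements of $\fgl(n)$. Panyushev and Yakimova \cite{PY} proved that the Gelfand-Zeitlin functions are complete on every orbit, which gives the dimension of the generic fibre. The partial map, which records only the last two corners, is studied in \cite{CE2, CE3}. The interlacing of invariant factors of a matrix and a submatrix goes back to S\'a and Thompson \cite{Sa, Th}. Shen and Van Peski \cite{SV} solve related counting problems for corners of alternating and unramified Hermitian matrices over local fields, whereas the forms that occur here are ramified.

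Section \ref{sec_isotropy} fixes notation and proves that the fibres are Lagrangian. Sections \ref{sec_gl} and \ref{sec_so} treat the strata of $\fgl(n)$ and $\fso(n)$. In Section \ref{sec_count} we count components and discuss strongly regular elements.

Subvarieties are locally closed and carry their reduced structure. In particular, we count components without multiplicity.

\section{Notation and isotropy of the fibres}
\label{sec_isotropy}

\subsection{Notation}
\label{sec_notation}

For a partition $\lambda$, let $\lambda'$ be its conjugate, $m_k(\lambda)$ the multiplicity of the part $k$, and $o(\lambda)=\sum_k(-1)^{k-1}\lambda'_k$ the number of odd parts. Put $\bn(\lambda)=\sum_k\binom{\lambda'_k}{2}$ and
$$
h(\mu,\lambda)=|\mu|+\bn(\mu)-\bn(\lambda),\qquad
h_0(\mu,\lambda)=\frac{h(\mu,\lambda)}2+\frac{o(\lambda)-o(\mu)-1}{4}.
$$
Note that $\nu\prec\lambda$ if and only if $\lambda'_k-\nu'_k\in\{0,1\}$ for all $k$. A partition is \emph{orthogonal} if its even parts have even multiplicity.

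Let $(\fg_i,G_i)$ be $(\fgl(i),GL(i))$ or $(\fso(i),O(i))$, and let $\fg=\fg_n$. An \emph{orbit} is a $G_i$-orbit in $\fg_i$, with the Kostant-Kirillov form defined by the trace form. An $O(i)$-orbit is a union of at most two $SO(i)$-orbits. The coordinates of $\Phi$ are free generators of the invariants of the identity components $G_i^\circ$, evaluated at $x_i$. They Poisson commute, and there are $\frac12(\dim\fg+\operatorname{rank}\fg)$ of them \cite{KW1, CE3}.

We recall some facts that follow from Jordan decomposition and Chapters 5 and 6 of \cite{CM}. An orbit $\cO\subset\fg_i$ is determined by its types $\lambda(z)$. For $\fso(i)$ we have $\lambda(-z)=\lambda(z)$, and $\lambda(0)$ is orthogonal. The regular orbit with a given characteristic polynomial has at most one part in each $\lambda(z)$, except that for $\fso(i)$ we have $\lambda(0)=(d-1,1)$ if $d=|\lambda(0)|$ is even and positive. In the two cases $\frac12\dim\cO$ equals
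$$
\binom i2-\sum_{z\in\C}\bn(\lambda(z)),\qquad
\frac{i(i-2)+o(\lambda(0))}{4}-\frac{\bn(\lambda(0))}2-\sum_{z\in\C_+}\bn(\lambda(z)).
$$
Hence, if $\cO_{i-1}\subset\fg_{i-1}$ and $\cO_i\subset\fg_i$ have types $\mu(z)$ and $\lambda(z)$, then $\frac12(\dim\cO_i-\dim\cO_{i-1})$ equals, respectively,
\begin{equation}
\label{eq_halfdim}
\sum_{z\in\C}h(\mu(z),\lambda(z)),\qquad
h_0(\mu(0),\lambda(0))+\sum_{z\in\C_+}h(\mu(z),\lambda(z)).
\end{equation}

\subsection{Isotropy and flatness}

The next result is an instance of a general property of spherical subgroups, proved for nilpotent orbits by Li \cite{Li}. We give a short proof in the spirit of Section 3.3 of \cite{CG}.

\begin{prop}
\label{prop_isotropic}
Let $\cO_i\subset\fg_i$ be orbits, and let $S\subset\fg$ be a smooth irreducible subvariety with $x_i\in\cO_i$ for all $x\in S$ and all $i$. Then $S$ is isotropic in $\cO_n$.
\end{prop}

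\begin{proof}
Let $\omega_i$ be the pullback to $S$ of the symplectic form of $\cO_i$. Since $\omega_1=0$, it suffices to show that $\omega_i=\omega_{i-1}$. Let $\mathbf G=G_i^\circ\times G_{i-1}^\circ$, and let $\mathbf H$ be the diagonal copy of $G_{i-1}^\circ$. The map $x\mapsto\xi(x)=(x_i,-x_{i-1})$ sends $S$ into a single orbit $\Ad(\mathbf G)\xi_0$, and pulls its symplectic form back to $\omega_i-\omega_{i-1}$. Further, $\xi(x)$ is orthogonal to the Lie algebra of $\mathbf H$.

Choose a Borel subgroup $\mathbf B$ of $\mathbf G$ whose Lie algebra $\fb$ contains $\xi_0$. As branching from $G_i^\circ$ to $G_{i-1}^\circ$ is multiplicity free, there are finitely many double cosets $\mathbf Hw\mathbf B$ (see \cite{CE3}, Section 3.1). So there are a dominant morphism $S'\to S$ with $S'$ smooth, an element $w$, and morphisms $a:S'\to\mathbf H$ and $b:S'\to\mathbf B$, such that $\xi=\Ad(g)\xi_0$ for $g=awb$. Up to sign, the pullback of $\omega_i-\omega_{i-1}$ to $S'$ is the differential of
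$$
\langle\xi_0,g^{-1}dg\rangle=\langle\xi,da\,a^{-1}\rangle+\langle\xi_0,b^{-1}db\rangle .
$$
The first term is zero, and the second is closed because $\xi_0$ is orthogonal to $[\fb,\fb]$. Generic smoothness of $S'\to S$ gives $\omega_i=\omega_{i-1}$.
\end{proof}

\begin{thm}
\label{thm_flat}
For every orbit $\cO\subset\fg$, all irreducible components of $\Phi^{-1}(c)\cap\cO$ are Lagrangian in $\cO$. The morphism $\Phi$ is flat, and the regular elements are dense in every fibre.
\end{thm}

\begin{proof}
On $\Phi^{-1}(c)$ each $x_i$ lies in one of finitely many orbits. So each component of $\Phi^{-1}(c)\cap\cO$ has a dense open subset to which Proposition \ref{prop_isotropic} applies. Since the coordinates of $\Phi$ Poisson commute, the differential of $\Phi|_\cO$ has rank at most $\frac12\dim\cO$. Each component therefore has dimension at least $\frac12\dim\cO$, and is Lagrangian.

Every component of $\Phi^{-1}(c)$ has dimension at least $\frac12(\dim\fg-\operatorname{rank}\fg)$, and has a dense subset contained in one orbit. By the first assertion, this orbit is regular and equality holds. A morphism of smooth varieties whose fibres have the expected dimension is flat.
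\end{proof}

For $\fgl(n)$, flatness is equivalent to Ovsienko's theorem \cite{Ov}.

\section{The strata of $\fgl(n)$}
\label{sec_gl}

\subsection{Modules over power series}

Let $\F$ be a field, $R=\F[[t]]$ and $L=\F((t))$, with valuation $v$. The valuation of a vector is the least valuation of its entries. An $R$-module has \emph{type} $\mu$ if it is isomorphic to $\bigoplus_j(R/t^j)^{m_j(\mu)}$. By a \emph{cell} we mean a product of affine spaces and punctured affine spaces $\mathbb A^m\setminus 0$ with $m\ge1$.

The following lemma is a geometric form of the Pieri rule for Hall polynomials (compare \cite{Mac}, Chapter II, and \cite{DP}).

\begin{lem}
\label{lem_pieri}
Let $M$ be an $R$-module of type $\mu$.

\noindent (1) The types of the modules $M/Rw$, $w\in M$, are the partitions $\nu\prec\mu$. The $w$ giving $\nu$ form a cell of dimension $h(\mu,\nu)-|\nu|$. If $\F=\C$, this cell is one $\Aut(M)$-orbit.

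\noindent (2) Let $d\ge0$. The types of the modules $(R\oplus M)/R(t^d,w)$, $w\in M$, are the partitions $\lambda\succ\mu$ with $|\lambda|=|\mu|+d$. The $w$ giving $\lambda$ form a cell of dimension $h(\mu,\lambda)$.
\end{lem}

\begin{proof}
In case (1) put $d=\infty$ and $t^d=0$. Let $v_j$ be the valuation of the component of $w$ in $(R/t^j)^{m_j(\mu)}$, with $v_j=j$ if this component is zero. The submodule of $R/t^k\oplus M/t^kM$ generated by $(t^d,w)$ has length
$$
\ell_k=\max\bigl\{0,\ k-d,\ \max_j(\min(j,k)-v_j)\bigr\}.
$$
The steps $\theta_k=\ell_k-\ell_{k-1}$ are $0$ or $1$. Comparing lengths modulo $t^k$ gives $\nu'_k=\mu'_k-\theta_k$ in case (1), and $\lambda'_k=\mu'_k+1-\theta_k$ in case (2). So the stated conditions are necessary.

Now fix $\nu$ or $\lambda$, define $\theta_k$ by these equations, and put $\ell^0_k=\theta_1+\dots+\theta_k$. Both $\ell^0_k$ and $k-\ell^0_k$ are nondecreasing, and $k-\ell_k^0\le d$. Hence $\ell_k\le\ell^0_k$ for all $k$ if and only if $v_j\ge j-\ell^0_j$ for all $j$. These inequalities define a linear subspace $W\subset M$ of dimension $\sum_jm_j(\mu)\ell^0_j=\sum_k\theta_k\mu'_k$, which is the asserted dimension in both cases.

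Let $J$ be the set of $j$ with $(\theta_j,\theta_{j+1})=(1,0)$. Each $j\in J$ is a part of $\mu$. We claim that for $w\in W$, we have $\ell=\ell^0$ if and only if $v_j=j-\ell^0_j$ for all $j\in J$. If $j\in J$, only the $j$th term in the formula for $\ell_j$ can reach $\ell_j^0$, so the condition is necessary. Conversely, it makes $\ell$ and $\ell^0$ agree on $J$. They also agree at $0$, and in case (2) for large $k$. Between consecutive points of this kind $\ell^0$ takes its zero steps first, and in case (1) it is constant after the last one. Thus $\ell\ge\ell^0$. This proves the claim, so the locus is a cell which is open in $W$.

In case (1), the formula for $\ell_j$ shows that $\End(M)w=W$ for each $w$ in the cell. Over $\C$, every $\Aut(M)$-orbit in the cell is therefore dense, so there is only one.
\end{proof}

Let $M$ have type $\mu$, let $M^\vee=\Hom_R(M,L/R)$, and fix $f\in L^\times$. For $(\phi,u)\in M^\vee\times M$ with $\phi(u)\equiv-f \pmod R$, put
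\begin{equation}
\label{eq_surgery}
E_\phi=\{(m,g)\in M\oplus L:\phi(m)\equiv g\},\qquad M_{\phi,u}=E_\phi/R(-u,f).
\end{equation}
Let $X(\mu,\nu,\lambda)$ be the set of such pairs for which $\ker\phi$ has type $\nu$ and $M_{\phi,u}$ has type $\lambda$.

\begin{prop}
\label{prop_localA}
The set $X(\mu,\nu,\lambda)$ is nonempty if and only if $\mu\succ\nu\prec\lambda$ and $|\lambda|=|\mu|+v(f)$. In that case it is smooth and irreducible of dimension $h(\mu,\lambda)$ if $\F=\C$, and it has $q^{h(\mu,\lambda)}(1+O(q^{-1}))$ elements if $\F=\F_q$.
\end{prop}

\begin{proof}
The module $T=\ker\phi$ is dual to $M^\vee/R\phi$. By Lemma \ref{lem_pieri}(1), its type $\nu$ can be any $\nu\prec\mu$, and the corresponding $\phi$ form a cell of dimension $h(\mu,\nu)-|\nu|$. Fix such a $\phi$, let $e=|\mu|-|\nu|$, and choose $m_0\in M$ with $\phi(m_0)\equiv t^{-e}$. Then $E_\phi=R(m_0,t^{-e})\oplus T$. The equation $\phi(u)\equiv-f$ is solvable if and only if $d=e+v(f)\ge0$, and its solutions are
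\begin{equation}
\label{eq_u}
u=-t^efm_0-w,\qquad w\in T.
\end{equation}
For these, $M_{\phi,u}\cong(R\oplus T)/R(t^d,w)$. Lemma \ref{lem_pieri}(2) gives the conditions on $\lambda$, and shows that the fibre over $\phi$ is a cell of dimension $h(\nu,\lambda)$. The two dimensions add up to $h(\mu,\lambda)$. Over $\C$, the set $X(\mu,\nu,\lambda)$ is a homogeneous bundle over an $\Aut(M)$-orbit with fibre a cell, so it is smooth and irreducible.
\end{proof}

\subsection{Adding a row and a column}
\label{sec_border}

Let $p_{i-1}$ and $p_i$ be monic polynomials of degrees $i-1$ and $i$ that split over $\F$, and put $f=p_i/p_{i-1}$. Fix a matrix $y$ with characteristic polynomial $p_{i-1}$, and consider
\begin{equation}
\label{eq_border}
x=\begin{pmatrix}y&u\\ \varphi&b\end{pmatrix}.
\end{equation}
Then $\det(t-x)=p_i$ if and only if
\begin{equation}
\label{eq_schur}
t-b-\varphi(t-y)^{-1}u=f .
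\end{equation}
Regard $V=\F^{i-1}$ as an $\F[t]$-module through $y$. The rule $\phi(m)=\varphi(t-y)^{-1}m$ identifies row vectors $\varphi$ with $\F[t]$-linear maps $\phi:V\to\F(t)/\F[t]$, and $\ker\phi=T_i(x)$. Decompose $V$ into generalized eigenspaces $V_z$, which are modules over $\F[[t-z]]$, and decompose $\phi$ and $u$ accordingly. Equation (\ref{eq_schur}) fixes $b$, and otherwise says that $\phi_z(u_z)\equiv-f$ at every $z$.

The map $(w,g)\mapsto([w],\,g+\varphi(t-y)^{-1}w)$ identifies the cokernel of the first $i-1$ columns of $t-x$ with $\{(m,g)\in V\oplus\F(t):\phi(m)\equiv g\}$. It sends the last column to $(-u,f)$. So the type of $x$ at $z$ is the type of the module (\ref{eq_surgery}) formed from $V_z$, $\phi_z$ and $u_z$.

\begin{thm}
\label{thm_gl}
Every $x\in\fgl(n)$ lies in exactly one stratum. For each pattern $P$, the stratum $S_P$ is nonempty, smooth, irreducible and Lagrangian in its orbit. The closures in $\cO$ of the strata contained in $\Phi^{-1}(c)\cap\cO$ are its distinct irreducible components.
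\end{thm}

\begin{proof}
By Proposition \ref{prop_localA} and the discussion above, the types attached to any $x$ form a pattern. Given $P$, let $\cO_i$ be the orbit with types $\lambda^i(z)$. Let $Y_i$ be the set of $x\in\cO_i$ such that $x_{i-1}\in\cO_{i-1}$ and $x|_{T_i(x)}$ has types $\nu^i(z)$. It is defined by rank conditions and is $G_{i-1}$-stable, so it is a homogeneous bundle over $\cO_{i-1}$. Its fibre is
$$
\prod_zX(\lambda^{i-1}(z),\nu^i(z),\lambda^i(z)),
$$
which is smooth and irreducible of dimension $\frac12(\dim\cO_i-\dim\cO_{i-1})$ by (\ref{eq_halfdim}). Since
\begin{equation}
\label{eq_tower}
S_P=Y_n\times_{\cO_{n-1}}Y_{n-1}\times_{\cO_{n-2}}\dots\times_{\cO_1}Y_1,
\end{equation}
the stratum is smooth and irreducible of dimension $\frac12\dim\cO_n$. It is isotropic by Proposition \ref{prop_isotropic}. Finally, $\Phi^{-1}(c)\cap\cO$ is a finite disjoint union of strata, all of the same dimension.
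\end{proof}

\begin{rem}
The proof exhibits $S_P$ as a tower of bundles whose fibres are cells, and a cell is homotopy equivalent to a product of odd-dimensional spheres. This parallels the description of the Gelfand-Zeitlin fibres of Hermitian matrices in \cite{CKO}.
\end{rem}

\section{The strata of $\fso(n)$}
\label{sec_so}

\subsection{Orthogonal patterns}
\label{sec_orthpatterns}

Let $\mu$ and $\lambda$ be orthogonal partitions whose sizes have opposite parity. Put
$$
\eps_k=\lambda'_k-\mu'_k,\qquad H(s)=\sum_a\min(\lambda_a,s)-\sum_a\min(\mu_a,s)\quad(s\ge0).
$$
Thus $H(0)=0$, and $H$ has slope $\eps_k$ on $[k-1,k]$. We call $\mu$ and $\lambda$ \emph{adjacent} if $|\eps_k|\le1$ for all $k$. Orthogonality shows that $\eps_1$ is odd, and that $\eps_k\equiv\eps_{k+1}\pmod 2$ for even $k$. So for an adjacent pair, $H(k)$ is odd for odd $k$, while
\begin{equation}
\label{eq_parity}
H(k)\text{ is odd}\iff\eps_k=0\iff\eps_{k+1}=0\qquad(k>0\text{ even}).
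\end{equation}

\begin{dfn}
\label{dfn_cluster}
The \emph{defect} of an adjacent pair is $\df(\mu,\lambda)=\frac12\sum m_k(\mu)$, the sum being over even $k$ with $\eps_k=0$. Its \emph{plateaus} are the equivalence classes of odd positive integers obtained by identifying $k$ with $k+2$ whenever $\eps_{k+1}=0$.

An \emph{orthogonal chain} is a sequence $\emptyset=\lambda^0,\lambda^1,\dots,\lambda^n$ of orthogonal partitions in which consecutive terms are adjacent. Its degree is $(|\lambda^1|,\dots,|\lambda^n|)$, and its defect is $\sum_i\df(\lambda^{i-1},\lambda^i)$. Its \emph{graph} has one vertex in row $i$ for each distinct odd part of $\lambda^i$. For each $i$, two vertices in the union of rows $i-1$ and $i$ are joined if they lie in one plateau of $(\lambda^{i-1},\lambda^i)$. A \emph{closed cluster} is a connected component of the graph that has no vertex in row $n$.
\end{dfn}

A \emph{pattern} $P$ for $\fso(n)$ consists of an orthogonal chain $(\lambda^i(0))$ and a chain $(\lambda^i(z),\nu^i(z))$ for each $z\in\C_+$, with $|\lambda^i(0)|+2\sum_{z\in\C_+}|\lambda^i(z)|=i$. We write $\df(P)$ and $\cl(P)$ for the defect and the number of closed clusters of its orthogonal chain. The stratum $S_P$ is the set of $x\in\fso(n)$ such that, for all $i$, the corner $x_i$ has type $\lambda^i(z)$ at each $z\in\C_+\cup\{0\}$, and $x_i|_{T_i(x)}$ has type $\nu^i(z)$ at each $z\in\C_+$.

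A \emph{marking} of an orthogonal partition is a function from its set of distinct odd parts to $\{0,1\}$. Markings $\psi$ of $\mu$ and $\chi$ of $\lambda$ are \emph{compatible} if both are restrictions of one function on the odd positive integers that is constant on plateaus. Hence $2^{\cl(P)}$ is the number of ways to mark all the $\lambda^i(0)$ so that consecutive markings are compatible and the last marking is zero.

\subsection{Skew-Hermitian matrices}

Assume that $\F$ has characteristic different from $2$ and contains $\sqrt{-1}$. For a matrix $\Gamma$ over $L$, put $\Gamma^*(t)=\Gamma(-t)^T$. Let $\Gamma$ be a square matrix over $R$ with $\Gamma^*=-\Gamma$ and $\det\Gamma\ne0$. There is an invertible matrix $g$ over $R$ with
\begin{equation}
\label{eq_jordan}
\Gamma=g^*\Bigl(\bigoplus_{j\ge0}t^jb_j\Bigr)g,
\end{equation}
where $b_j$ is an invertible matrix over $\F$, symmetric for odd $j$ and alternating for even $j$. This is the usual Jordan splitting. One splits off a maximal nondegenerate block of the lowest coefficient of $\Gamma$, removes the higher terms of that block by successive approximation, and repeats. The type $\lambda$ of $\coker\Gamma$ is orthogonal, and we call it the type of $\Gamma$. Let $\delta_j(\Gamma)$ be the class of $\det b_j$ in $\F^\times/\F^{\times2}$. It is trivial if $j$ is even or $b_j$ is empty.

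Let $s>0$ be a real number that is not an integer, and let $Z$ be a diagonal matrix of indeterminates $\zeta_a$. Extend $v$ to $L(\zeta)$ by giving a polynomial $\sum g_I\zeta^I$ the value $\min(v(g_I)+s|I|)$. The \emph{initial form} of the polynomial is the sum of its terms of least value, as monomials in $t$ and $\zeta$ with coefficients in $\F$. Initial forms are multiplicative, and so extend to $L(\zeta)$.

\begin{lem}
\label{lem_gauss}
We have $v(\det(\Gamma+Z))=\sum_a\min(\lambda_a,s)$, and every nonzero coefficient of the initial form of $\det(\Gamma+Z)$ lies in the class $\prod_{j<s}\delta_j(\Gamma)$. In particular, $\delta_j(\Gamma)$ does not depend on the splitting.
\end{lem}

\begin{proof}
Expand $\det(\Gamma+Z)=\sum_I\det\Gamma_{I,I}\prod_{a\notin I}\zeta_a$. Let $I_0$ index the rows of the blocks with $j<s$ in (\ref{eq_jordan}), and let $e$ be the sum of the parts of $\lambda$ less than $s$. A minor of size $r$ has valuation at least the sum of the $r$ smallest exponents $j$, counted with multiplicity. So the terms with $|I|\ne|I_0|$ have value greater than $\sum_a\min(\lambda_a,s)$. If $|I|=|I_0|$, the Cauchy-Binet formula gives
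$$
\det\Gamma_{I,I}\equiv t^e\,\bigl(\det g_{I_0,I}(0)\bigr)^2\prod_{j<s}\det b_j\pmod{t^{e+1}}.
$$
The right side is nonzero for some $I$, since $g(0)$ is invertible.
\end{proof}

\subsection{The equations at the eigenvalue zero}

Fix $D=\bigoplus_{j\ge1}t^jb_j$ as above, of type $\mu$, and put $m_j=m_j(\mu)$. Fix $f\in L^\times$ that is odd in $t$. For $u=(u_j)\in\bigoplus_jR^{m_j}$, put
$$
\tau_j=-t^{-j}u_j^*b_j^{-1}u_j,\qquad f_k=f+\sum_{j\ge k}\tau_j,\qquad
\Gamma_u=\begin{pmatrix}D&u\\-u^*&f_1\end{pmatrix}.
$$
The series $\tau_j$ and $f_k$ are odd in $t$. We have $\Gamma_u^*=-\Gamma_u$ and $\det\Gamma_u=f\det D$. Changing $u$ by an element of the image of $D$ replaces $\Gamma_u$ by $g^*\Gamma_ug$, with $g$ invertible over $R$. We may therefore define
$$
X_0(\mu,\lambda)=\{u\in\coker D: f_1\in R\text{ and }\Gamma_u\text{ has type }\lambda\}.
$$
Put $w_0=0$ and $w_j=2v(u_j)-j$ for $j\ge1$, with $w_j=\infty$ if $u_j=0$. Note that $v(\tau_j)\ge w_j$.

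\begin{prop}
\label{prop_height}
Suppose that $f_1\in R$, and let $\lambda$ be the type of $\Gamma_u$. Then for $k\ge1$ and $k-1<s<k$,
\begin{equation}
\label{eq_height}
H(s)=\min\Bigl\{v(f_k),\ \min_{j\ge0}\bigl(w_j+|s-j|\bigr)\Bigr\}.
\end{equation}
In particular, $\mu$ and $\lambda$ are adjacent. The class $\prod_{j<k}\delta_j(\Gamma_u)/\delta_j(D)$ is trivial if $\eps_k\ne0$, and is the class of the lowest coefficient of $f_k$ if $\eps_k=0$.
\end{prop}

\begin{proof}
Let $Z=\bigoplus Z_j$ be a diagonal matrix of indeterminates of the size of $D$, and let $\zeta_0$ be one more indeterminate. By Lemma \ref{lem_gauss}, $H(s)$ is the value of
$$
\Theta=\frac{\det(\Gamma_u+(Z\oplus\zeta_0))}{\det(D+Z)}=f_1+\zeta_0+\sum_ju_j^*(t^jb_j+Z_j)^{-1}u_j .
$$
Expand the inverse in powers of $Z_j$ if $j<k$, and in powers of $Z_j^{-1}$ if $j\ge k$. This gives
$$
\Theta=f_k+\zeta_0-\sum_{j<k}t^{-2j}u_j^*b_j^{-1}Z_jb_j^{-1}u_j+\sum_{j\ge k}u_j^*Z_j^{-1}u_j+\cdots.
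$$
The displayed term with index $j$ has value $w_j+|s-j|$, and the omitted terms with index $j$ have greater value. The displayed terms involve the distinct monomials $1$, $\zeta_0$ and $\zeta_a^{\pm1}$, so they do not cancel. This proves (\ref{eq_height}). As $|\lambda|-|\mu|=v(f)$ is odd, adjacency follows.

Since $H$ is affine on $(k-1,k)$, any term attaining the minimum in (\ref{eq_height}) has slope $\eps_k$. If $\eps_k=0$, the initial form of $\Theta$ is thus the lowest term of $f_k$. Otherwise it comes from terms $\pm t^rg(-t)g(t)\zeta_a^{\pm1}$, so its coefficients are squares. The initial form of $\det(D+Z)$ is a single monomial, and Lemma \ref{lem_gauss} now gives the last assertion.
\end{proof}

From now on, let $\lambda$ be any orthogonal partition adjacent to $\mu$ with $|\lambda|=|\mu|+v(f)$. Put $e_j=\lceil(H(j)+j)/2\rceil$, so that $0\le e_j\le j$. For odd $k$, let $\gamma_k$ be the coefficient of $t^{H(k)}$ in $f_k$.

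\begin{prop}
\label{prop_equations}
The class of $u$ lies in $X_0(\mu,\lambda)$ if and only if the following conditions hold.

\noindent (a) For all $j$, $u_j=t^{e_j}\sum_{r\ge0}u_{j,r}t^r$ with $u_{j,r}\in\F^{m_j}$.

\noindent (b) $u_{k,0}\ne0$ whenever $\eps_k<\eps_{k+1}$.

\noindent (c) For odd $k$, $\gamma_k=0$ if $\eps_k=-1$, and $\gamma_k\ne0$ if $\eps_k=0$.

\noindent Over $\C$, the variety $X_0(\mu,\lambda)$ is smooth of pure dimension $h_0(\mu,\lambda)-\df(\mu,\lambda)$.
\end{prop}

\begin{proof}
Let $H_u$ denote the right side of (\ref{eq_height}). If $H_u\ge H$, then $v(f_1)\ge H(0)=0$. So $u\in X_0(\mu,\lambda)$ if and only if $H_u=H$.

As $H$ has slopes $0$ and $\pm1$, the inequality $H_u\ge H$ is equivalent to $w_j\ge H(j)$ for all $j$, which is (a), together with
\begin{equation}
\label{eq_fk}
v(f_k)\ge\max(H(k-1),H(k))\qquad(k\ge1).
\end{equation}
Assume (a). For large $k$, (\ref{eq_fk}) holds because $f_k=f$. If it holds for $k+1$, then $f_k=f_{k+1}+\tau_k$ has valuation at least $H(k)$. So it holds for $k$ unless $\eps_k=-1$, and then it says that the coefficient of $t^{H(k)}$ in $f_k$ vanishes. For even $k$ this is automatic by (\ref{eq_parity}), since $f_k$ is odd. Thus (\ref{eq_fk}) amounts to the equations in (c).

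Now assume that $H_u\ge H$, and consider equality on $(k-1,k)$. If $\eps_k=0$, equality means that $v(f_k)=H(k)$. For odd $k$ this says $\gamma_k\ne0$. For even $k$ we have $w_k>H(k)$ by (\ref{eq_parity}), so it says $\gamma_{k+1}\ne0$. If $\eps_k=1$, equality means that $w_j+s-j=H(s)$ for some $j<k$, that is, $w_j=H(j)$ and $H$ has slope $1$ on $[j,k]$. So equality holds on all intervals of slope $1$ exactly when $w_j=H(j)$ at the left end $j$ of each maximal interval of slope $1$. Slope $-1$ gives the same condition at right ends. The positive endpoints in question are the $j$ with $\eps_j<\eps_{j+1}$. For these $H(j)+j$ is even, and we obtain (b).

For smoothness, let $k$ be odd with $\eps_k=-1$ or $\eps_{k+1}=-1$, and let $j\ge k$ be least with $\eps_{j+1}\ne-1$. Then $u_{j,0}\ne0$ by (b), and $H(k)=H(j)+j-k$. Since $b_j^T=(-1)^{j+1}b_j$, the part of $\gamma_k$ that involves $u_{j,j-k}$ is
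\begin{equation}
\label{eq_pivot}
\pm u_{k,0}^Tb_k^{-1}u_{k,0}\quad(j=k),\qquad \pm2\,u_{j,0}^Tb_j^{-1}u_{j,j-k}\quad(j>k).
\end{equation}
Moreover, $u_{j,j-k}$ does not occur in $\gamma_l$ for $l>k$. So the equations in (c) have independent differentials. We may work modulo $t^N$ for large $N$, where (a)--(c) define the preimage of $X_0(\mu,\lambda)$ under a linear surjection onto $\coker D$. Hence $X_0(\mu,\lambda)$ is smooth of pure dimension $|\mu|-\sum_jm_je_j-N_1$, where $N_1$ is the number of odd $k$ with $\eps_k=-1$.

Let $N_0$ be the number of even $k$ with $\eps_k=-1$. Then
\begin{align*}
\textstyle\sum_jm_je_j&=\textstyle\frac12|\mu|+\frac12\sum_k\eps_k\mu'_k+\df(\mu,\lambda),\\
\bn(\lambda)-\bn(\mu)&=\textstyle\sum_k\eps_k\mu'_k+N_0+N_1,\\
o(\lambda)-o(\mu)&=1+2N_0-2N_1 .
\end{align*}
The last equation holds because, by (\ref{eq_parity}), the odd $k$ with $\eps_k\neq0$ outnumber the even ones by one. The dimension formula follows.
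\end{proof}

\subsection{A character sum}

Let $\F=\F_q$ with $q\equiv1\pmod4$, and let $\eta$ be its quadratic character. For a marking $\chi$ of the type of $\Gamma$, put $\eta_\chi(\Gamma)=\prod_k\eta(\delta_k(\Gamma))^{\chi(k)}$.

\begin{prop}
\label{prop_transfer}
Suppose that the lowest coefficient of $f$ is a square. For every marking $\chi$ of $\lambda$,
$$
\sum_{u\in X_0(\mu,\lambda)}\eta_\chi(\Gamma_u)=q^{h_0(\mu,\lambda)-\df(\mu,\lambda)}\Bigl(\sum_\psi\eta_\psi(D)+O(q^{-1})\Bigr),
$$
where $\psi$ runs over the markings of $\mu$ compatible with $\chi$. The implied constant depends only on $\mu$ and $\lambda$.
\end{prop}

\begin{proof}
Choose $u$ uniformly at random, modulo a large power of $t$, subject to condition (a) of Proposition \ref{prop_equations}. For odd $k$, put $\xi_k=\eta(\gamma_k)$ if $\eps_k=0$, put $\xi_k=1$ otherwise, and let
$$
\vartheta_k=\eta(\delta_k(D))\,\xi_k\,\xi_{k+2}.
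$$
By Proposition \ref{prop_height}, $\eta(\delta_k(\Gamma_u))=\vartheta_k$ on $X_0(\mu,\lambda)$. Fix an odd $k_0$ greater than all parts of $\mu$ and $\lambda$. For $k\ge k_0$ we have $f_k=f$, so (b) and (c) hold there, and $\xi_k=1$.

Call an odd $k$ \emph{idle} if $\eps_k\ne0$ and $k$ is a part of neither partition. Then $\eps_{k+1}=\eps_k$, so $\{k\}$ is a plateau. Every other plateau contains a part of $\mu$ or $\lambda$, because the least element $k$ of a plateau has $\eps_k\ne0$.

We reveal $u_{k,0}$, and $\gamma_k$ if $k$ is odd, for $k=k_0-1,\dots,1$ in turn. Condition on the data revealed for indices greater than $k$, and suppose that they satisfy (b) and (c). If $k$ is even, (b) holds at $k$ with probability $1+O(q^{-1})$. If $k$ is odd, we claim that the probability that (b) and (c) hold at $k$, with a prescribed value of $\xi_k$ when $\eps_k=0$, is
\begin{equation}
\label{eq_step}
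\pi_k\,(\Omega_k+O(q^{-1})).
\end{equation}
Here $\pi_k=1,\frac12,q^{-1}$ for $\eps_k=1,0,-1$. We put $\Omega_k=1$ if $k$ is idle or is a part of $\lambda$, and $\Omega_k=1+\vartheta_k$ otherwise.

To prove the claim, note that $m_k(\lambda)=m_k+\eps_k-\eps_{k+1}$. If $\eps_k=1$, there is no condition at $k$. If $\eps_{k+1}=-1$, then (b) is empty at $k$, and $\gamma_k$ is uniformly distributed by the second formula in (\ref{eq_pivot}). In both cases $k$ is idle or is a part of $\lambda$, so the claim holds.

In the remaining cases, $\eps_k\in\{0,-1\}$ and $\eps_{k+1}\in\{0,1\}$. The proof of Proposition \ref{prop_equations} gives $\gamma_k=\gamma'+Q(u_{k,0})$, where $\gamma'=0$ if $\eps_{k+1}=1$, and $\gamma'=\gamma_{k+2}\ne0$ if $\eps_{k+1}=0$. Here $Q=\pm b_k^{-1}$ is a nondegenerate quadratic form with discriminant $\delta_k(D)$ and rank $m_k\ge\eps_{k+1}-\eps_k$. Suppose first that $k$ is not a part of $\lambda$, so that equality holds. There are four possibilities for $(\eps_k,\eps_{k+1})$.
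\begin{itemize}
\item For $(0,0)$ the rank is $0$, and $\xi_k=\xi_{k+2}$.
\item For $(0,1)$ the rank is $1$, and $\xi_k=\eta(\delta_k(D))$ whenever $u_{k,0}\ne0$.
\item For $(-1,0)$ the rank is $1$, and $Q=-\gamma'$ has $1+\vartheta_k$ solutions.
\item For $(-1,1)$ the rank is $2$, and $Q=0$ has $(1+\vartheta_k)(q-1)$ nonzero solutions.
\end{itemize}
Each agrees with (\ref{eq_step}). If $k$ is a part of $\lambda$, the rank is larger than listed. The equation $Q=a$ has $q^{m_k-1}(1+O(q^{-1}))$ nonzero solutions if $m_k\ge3$, and also if $m_k=2$ and $a\ne0$. This covers everything except $(0,0)$ in rank $1$, where $\sum_u\eta(\gamma'+Q(u))=\pm1$. The claim is proved.

Multiply the probabilities (\ref{eq_step}). Up to the stated error, the sum in the proposition is $q^{h_0(\mu,\lambda)-\df(\mu,\lambda)}$ times the average of
$$
\prod_k\vartheta_k^{\chi(k)}\prod_k\Omega_k=\sum_{\tilde\chi}\prod_k\vartheta_k^{\tilde\chi(k)}
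$$
over independent signs $\xi_k$, for odd $k<k_0$ with $\eps_k=0$. Here $\tilde\chi$ runs over the $\{0,1\}$-valued extensions of $\chi$ to the odd $k<k_0$ that are not idle. Averaging over $\xi_k$ removes the terms with $\tilde\chi(k-2)\ne\tilde\chi(k)$. The remaining $\tilde\chi$ are those constant on plateaus. They correspond bijectively to their restrictions $\psi$ to the odd parts of $\mu$, which are the markings compatible with $\chi$. Each contributes $\eta_\psi(D)$.
\end{proof}

\subsection{Components of the strata}

\begin{thm}
\label{thm_so}
Every $x\in\fso(n)$ lies in exactly one stratum. For each pattern $P$, the stratum $S_P$ is smooth and isotropic in its orbit $\cO$, has pure dimension $\frac12\dim\cO-\df(P)$, and has $2^{\cl(P)}$ connected components. If $c$ and $P$ prescribe the same characteristic polynomials, then exactly $2^{\cl(P)-\pi(c)}$ of these lie in $\Phi^{-1}(c)$. Their closures in $\cO$, for all such $P$ of defect zero with orbit $\cO$, are the irreducible components of $\Phi^{-1}(c)\cap\cO$.
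\end{thm}

\begin{proof}
In (\ref{eq_border}), take $y$ skew-symmetric, $\varphi=-u^T$ and $b=0$. Both sides of (\ref{eq_schur}) are now odd in $t$, with polynomial part $t$. So it suffices to compare their polar parts at $z\in\C_+\cup\{0\}$. For $z\in\C_+$, the bilinear form identifies $V_{-z}$ with the dual of $V_z$. Hence $(u_{-z},u_z)\mapsto(\phi_z,u_z)$ is a linear isomorphism onto $V_z^\vee\times V_z$, and Section \ref{sec_border} applies at $z$.

At $z=0$, the matrices $t-y$ and $t-x$ are skew-Hermitian over $R$. Bring $t-y$ to the form $b_0\oplus D$ of (\ref{eq_jordan}). This identifies $V_0$ with $\coker D$, and we let $u'$ be the image of $-u$. The polar parts at $0$ agree if and only if $\Gamma_{u'}$ has entries in $R$. When (\ref{eq_schur}) holds, splitting off the invertible block $b_0$ from $t-x$ leaves $\Gamma_{u'}$.

By Propositions \ref{prop_localA} and \ref{prop_height}, the types attached to any $x$ therefore form a pattern. Define $Y_i\to\cO_{i-1}$ as in the proof of Theorem \ref{thm_gl}, imposing $\nu^i(z)$ only for $z\in\C_+$. It is a homogeneous bundle with fibre
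\begin{equation}
\label{eq_sofibre}
X_0(\lambda^{i-1}(0),\lambda^i(0))\times\prod_{z\in\C_+}X(\lambda^{i-1}(z),\nu^i(z),\lambda^i(z)).
\end{equation}
Smoothness and the dimension formula follow from (\ref{eq_tower}), (\ref{eq_halfdim}) and Propositions \ref{prop_localA} and \ref{prop_equations}. Isotropy is Proposition \ref{prop_isotropic}.

Let $r$ be the number of components of $S_P$. The rank conditions defining $S_P$ make sense over a finitely generated subring of $\C$ containing $\frac12$, the eigenvalues occurring in $P$, and the inverses of their nonzero differences. The number and dimensions of the geometric irreducible components are constant over a dense open subset of its spectrum (\cite{EGA}, Sections 9.5 and 9.7). Reduce at a closed point of this subset. Extend the finite residue field so that all components are defined over it, and so that $-1$ and the lowest coefficients of all $p_i/p_{i-1}$ are squares. For its finite extensions $\F_q$, the Lang-Weil estimate \cite{LW} gives
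$$
\#S_P(\F_q)=q^{\frac12\dim\cO-\df(P)}(r+o(1)).
$$

The description (\ref{eq_sofibre}) holds over $\F_q$ as well. Let $P_i$ be the truncation of $P$ at row $i$. For a marking $\chi$ of $\lambda^i(0)$, let $\mathcal N_i(\chi)$ be the number of sequences of compatible markings of $\lambda^0(0),\dots,\lambda^i(0)$ ending in $\chi$. Propositions \ref{prop_localA} and \ref{prop_transfer} show by induction on $i$ that
$$
\sum_{x\in S_{P_i}(\F_q)}\eta_\chi(t-x)=q^{\frac12\dim\cO_i-\df(P_i)}\bigl(\mathcal N_i(\chi)+O(q^{-1})\bigr).
$$
Taking $i=n$ and $\chi=0$, we get $r=\mathcal N_n(0)=2^{\cl(P)}$.

The characteristic polynomials determine each Pfaffian up to sign. So $S_P$ lies in a disjoint union of $2^{\pi(c)}$ fibres of $\Phi$. Conjugation by diagonal matrices with entries $\pm1$ preserves $S_P$ and permutes these fibres transitively, so they contain equally many of its components. The last assertion follows because $\Phi^{-1}(c)\cap\cO$ has pure dimension $\frac12\dim\cO$, by Theorem \ref{thm_flat}.
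\end{proof}

\begin{rem}
The regular elements of the nilfibre of $\fso(5)$ form three strata. In each, $\lambda^1=(1)$, $\lambda^2=(1,1)$ and $\lambda^5=(5)$, while $(\lambda^3,\lambda^4)$ is one of
$$
((3),(3,1)),\qquad((3),(2,2)),\qquad((1,1,1),(3,1)).
$$
The defects are zero, and there are $2$, $2$ and $1$ closed clusters. So the nilfibre has $4+4+2=10$ components.
\end{rem}

\section{Counting components and strongly regular elements}
\label{sec_count}

\subsection{Symbols}

We encode marked partitions by a form of the symbols that Lusztig introduced for the generalized Springer correspondence \cite{Lu}. We use only their combinatorics.

Extend an orthogonal partition $\lambda$ by infinitely many zeros. Group its even terms, including the zeros, into consecutive equal pairs, and replace each pair $(k,k)$ by $(k-1,k+1)$. Call the resulting sequence $\tl$, and define the \emph{entries} of $\lambda$ to be $a_i=(\tl_i+1)/2-i$. They decrease weakly. We have $a_i=a_{i+1}$ exactly for the pairs, and $a_i=a_{i+1}+1$ exactly when $\lambda_i=\lambda_{i+1}$ is odd.

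Let $\chi$ be a marking. If $\lambda_i$ is odd, give $a_i$ the colour $A$ when $i+|\lambda|+\chi(\lambda_i)$ is even, and the colour $B$ otherwise. Give the two entries of each pair different colours. The colour classes $A_1>A_2>\cdots$ and $B_1>B_2>\cdots$ have gaps of at least two. Let $\kappa$ be the number of odd parts coloured $A$ minus the number coloured $B$. Then
\begin{equation}
\label{eq_symbol}
A_r=\alpha_r-2r+1+\kappa,\qquad B_r=\beta_r-2r+1-\kappa
\end{equation}
for partitions $\alpha$ and $\beta$, and summing the entries gives $|\lambda|=\kappa^2+2|\alpha|+2|\beta|$. We call $(\kappa,\alpha,\beta)$ the \emph{symbol} of $(\lambda,\chi)$.

Every triple with $\kappa\in\Z$ is the symbol of a unique marked orthogonal partition. Indeed, merge the sequences (\ref{eq_symbol}) to obtain $(a_i)$, and hence $\tl$. A repeated entry differs from its neighbours by at least two, so undoing the replacement of pairs gives an orthogonal partition. Entries that differ by one have opposite colours, so the colours come from a marking.

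\begin{prop}
\label{prop_symbols}
Let $(\mu,\psi)$ and $(\lambda,\chi)$ be marked orthogonal partitions whose sizes have opposite parity, with symbols $(\bar\kappa,\bar\alpha,\bar\beta)$ and $(\kappa,\alpha,\beta)$. They are adjacent, of defect zero and compatible if and only if one of the following holds:
\begin{align*}
\kappa&=\bar\kappa+1,&\bar\alpha&\prec\alpha,&\bar\beta&\succ\beta;\\
\kappa&=\bar\kappa-1,&\bar\alpha&\succ\alpha,&\bar\beta&\prec\beta.
\end{align*}
\end{prop}

\begin{proof}
Let $a_i$ and $b_i$ be the entries of $\lambda$ and $\mu$. A \emph{splitting} is a division of all these entries into two strictly decreasing infinite sequences, each alternating between $a$'s and $b$'s, one beginning with an $a$ and the other with a $b$. By (\ref{eq_symbol}), one of the two displayed conditions holds if and only if the two colour classes form a splitting.

\emph{Step 1.} We show that $\mu$ and $\lambda$ are adjacent of defect zero if and only if
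\begin{equation}
\label{eq_zigzag}
\tl_{i+1}\le\tm_i\quad\text{and}\quad\tm_{i+1}\le\tl_i\qquad(i\ge1).
\end{equation}
Adjacency is the same condition without tildes. Suppose that (\ref{eq_zigzag}) holds and $\lambda_{i+1}>\mu_i$. Then $\tl_{i+1}<\lambda_{i+1}$ or $\tm_i>\mu_i$. In the first case $\lambda_{i+1}+1=\tl_{i+2}\le\tm_{i+1}\le\mu_i+1$. In the second, $\mu_i-1=\tm_{i-1}\ge\tl_i\ge\lambda_{i+1}-1$. Both are absurd, so by symmetry the partitions are adjacent.

Now assume adjacency. If $[\lambda_{i+1},\mu_i]$ contains an odd integer, then $\tl_{i+1}\le\tm_i$. Otherwise $\lambda_{i+1}=\mu_i=k$ is even. If the defect is zero, then $\eps_{k+1}\ne0$, so the pairs equal to $k$ in the two partitions are offset by one place, and $\tl_{i+1}=\tm_i$. The other inequality follows by symmetry. If the defect is positive, some even part $k$ of $\mu$ has $\eps_k=\eps_{k+1}=0$, and (\ref{eq_zigzag}) fails at $i=\mu'_{k+1}+1$.

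Condition (\ref{eq_zigzag}) says that
$$
E=(a_1,b_2,a_3,\dots),\qquad E'=(b_1,a_2,b_3,\dots)
$$
form a splitting. It also follows from the existence of any splitting. Indeed, at least $i$ of the entries $a_1,\dots,a_{i+1}$ are then immediately preceded by distinct $b$'s, so $b_i>a_{i+1}$, and likewise $a_i>b_{i+1}$. We may thus assume (\ref{eq_zigzag}) from now on.

\emph{Step 2.} Call $x\in\Z+\frac12$ a \emph{cut} if the numbers of $a$'s and of $b$'s greater than $x$ differ. In any splitting, $x$ is a cut exactly when the first terms below $x$ of the two sequences are both $a$'s or both $b$'s. Put $\rho=0$ on entries of $E$ coloured $A$ and entries of $E'$ coloured $B$, and put $\rho=1$ on the others. We claim that the colour classes form a splitting if and only if $\rho$ agrees on any two entries that are not separated by a cut.

If $\rho$ has this property, the colour classes arise from $E$ and $E'$ by exchanging tails at cuts, and such exchanges preserve splittings. Conversely, let the colour classes form a splitting. Two equal entries lie in different sequences of each splitting, so $\rho$ agrees on them. If $x$ is not a cut, put $\rho(x)=0$ when the first terms below $x$ of $E$ and of the class $A$ are both $a$'s or both $b$'s, and put $\rho(x)=1$ otherwise. Then $\rho=\rho(x)$ on all entries equal to $x\pm\frac12$. If no entry equals $x-\frac12$, then $x-1$ is not a cut and $\rho(x-1)=\rho(x)$. This proves the claim.

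\emph{Step 3.} If $a_i=a_{i+1}$ is a pair, then $b_i>a_i>b_{i+1}$, so $a_i\pm\frac12$ are cuts. The function $\rho$ agrees on the two entries, so the pair imposes no condition. The same holds for pairs of $\mu$. On an entry coming from an odd part of either partition, $\rho$ is congruent modulo $2$ to the mark of that part plus $|\mu|$. It remains to show that two such entries are separated by a cut exactly when the parts lie in different plateaus.

Suppose that $x$ is not a cut. Let $i$ be the number of $a$'s greater than $x$, and put $k=2(x+i)$, an odd integer. Then $\tl_i\ge k\ge\tl_{i+1}$, where terms of index $0$ are infinite. Since $x\pm\frac12$ are not entries of pairs, we also have $\lambda_i\ge k\ge\lambda_{i+1}$. The same holds for $\mu$, and conversely these inequalities imply that $k/2-i$ is not a cut. Write $r_k^+=\max(\lambda'_k,\mu'_k)$ and $r_k^-=\min(\lambda'_k,\mu'_k)$. The elements of $\Z+\frac12$ that are not cuts are then exactly
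\begin{equation}
\label{eq_noncuts}
k/2-i,\qquad k>0\text{ odd},\quad r^+_{k+1}\le i\le r^-_k .
\end{equation}

To a plateau $F=\{k,k+2,\dots,l\}$, where $l\le\infty$, attach the open interval
$$
J_F=(k/2-r_k^+,\ l/2-r_{l+1}^-).
$$
It contains the entries of all parts that lie in $F$. We have $\eps_k\ne0$, and $\eps_{l+1}\ne0$ if $l$ is finite. If $j$ and $j+2$ lie in $F$, then $r^+_{j+1}=r^-_{j+2}$, because the defect is zero. Hence the points (\ref{eq_noncuts}) that come from elements of $F$ are exactly the points of $\Z+\frac12$ in $J_F$. For finite $l$ we have $l/2-r^-_{l+1}\le(l+2)/2-r^+_{l+2}$, so the intervals $J_F$ are disjoint. Their endpoints are therefore cuts, which completes the proof.
\end{proof}

\subsection{The number of components}

Let $K(d,\lambda)$ be the number of chains of degree $d$ that end in $\lambda$. Let $K_0(d,\lambda)$ be the sum of $2^{\cl}$ over the orthogonal chains of degree $d$ and defect zero that end in $\lambda$. We write $s_\lambda$ for the Schur function, and put $d_0=0$.

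\begin{thm}
\label{thm_count}
Let $\cO$ be an orbit with characteristic polynomial $p_n$ and types $\lambda(z)$.

\noindent (1) The number of irreducible components of $\Phi^{-1}(c)\cap\cO$ is
$$
\prod_{z\in\C}K(d(z),\lambda(z))\qquad\text{or}\qquad
2^{-\pi(c)}K_0(d(0),\lambda(0))\prod_{z\in\C_+}K(d(z),\lambda(z)),
$$
according as $\fg=\fgl(n)$ or $\fg=\fso(n)$.

\noindent (2) $K(d,\lambda)$ is the coefficient of $\prod_iy_i^{d_i-d_{i-1}}$ in
$$
s_\lambda(y_1,\dots,y_n)\prod_{i<j}(1-y_i/y_j)^{-1}.
$$

\noindent (3) Let $(\kappa,\alpha,\beta)$ be the symbol of $\lambda$ with the zero marking. For $\sigma\in\{\pm1\}^n$, put $r_i=\frac12(d_i-(\sigma_1+\dots+\sigma_i)^2)$. Then $K_0(d,\lambda)$ is the sum, over all $\sigma$ with $\sum\sigma_i=\kappa$, of the coefficient of $\prod_iy_i^{r_i-r_{i-1}}$ in
$$
s_\alpha(y_i:\sigma_i=1)\ s_\beta(y_i:\sigma_i=-1)\prod_{i<j,\ \sigma_i\ne\sigma_j}(1-y_i/y_j)^{-1}.
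$$

\noindent (4) The number of irreducible components of $\Phi^{-1}(c)$ is given by the formulas of Theorem \ref{thm_intro3}.
\end{thm}

\begin{proof}
Part (1) restates Theorems \ref{thm_gl} and \ref{thm_so}. On formal sums of partitions, define
$$
\mathsf U(y)\mu=\sum_{\lambda\succ\mu}y^{|\lambda|-|\mu|}\lambda,\qquad
\mathsf D(y)\mu=\sum_{\nu\prec\mu}y^{|\nu|-|\mu|}\nu .
$$
The skew Cauchy identity and the tableau formula for Schur functions (\cite{Mac}, Section I.5) give
$$
\mathsf D(y_j)\mathsf U(y_i)=\frac{\mathsf U(y_i)\mathsf D(y_j)}{1-y_i/y_j},\qquad
\mathsf U(y_m)\cdots\mathsf U(y_1)\emptyset=\sum_\lambda s_\lambda(y_1,\dots,y_m)\,\lambda .
$$
The generating function of chains is $\mathsf U(y_n)\mathsf D(y_n)\cdots\mathsf U(y_1)\mathsf D(y_1)\emptyset$. Moving each $\mathsf D$ to the right, where it fixes $\emptyset$, proves (2).

The number $K_0(d,\lambda)$ counts orthogonal chains of defect zero with compatible markings, the last of which is zero. By Proposition \ref{prop_symbols}, it counts sequences of symbols $(\kappa_i,\alpha^i,\beta^i)$ from $(0,\emptyset,\emptyset)$ to $(\kappa,\alpha,\beta)$ that obey the interlacing conditions of that proposition, with $\sigma_i=\kappa_i-\kappa_{i-1}$ and $|\alpha^i|+|\beta^i|=r_i$. For fixed $\sigma$, the $i$th step acts on pairs of partitions by $\mathsf U(y_i)\otimes\mathsf D(y_i)$ if $\sigma_i=1$, and by $\mathsf D(y_i)\otimes\mathsf U(y_i)$ if $\sigma_i=-1$. The same commutation proves (3).

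For (4) we may take $\cO$ regular, by Theorem \ref{thm_flat}. The symbol of the regular orthogonal partition of $m$ with the zero marking is $(1,(\frac{m-1}2),\emptyset)$ for odd $m$, and $(0,\emptyset,(\frac m2))$ for even $m$. So in both (2) and (3) there is only one Schur function, and it is the sum of all monomials of a given degree in its variables. Let $a_{i,n+1}$ be the exponent of $y_i$ in such a monomial, and let $a_{ij}$ be the exponent of $y_i/y_j$ in the geometric series. Extracting coefficients gives (\ref{eq_K}) and (\ref{eq_K0}).
\end{proof}

\begin{rem}
Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. For $n=2,3,4$, the sum $\sum_\lambda f^\lambda K((1,\dots,n),\lambda)$ equals $3$, $20$, $259$. These are the numbers of simple integral Gelfand-Zeitlin modules of $\fgl(n)$ in a regular block, as tabulated in \cite{SW}. It would be interesting to explain this agreement through characteristic cycles.
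\end{rem}

\subsection{Strongly regular elements of $\fso(n)$}

By \cite{CE3}, an element $x\in\fso(n)$ is strongly regular if and only if, for every $i$, the corner $x_i$ is regular and commutes with no nonzero element of $\fso(i-1)$. Given $c$, define
\begin{align*}
j_+&=\#\{(i,z):1\le i<n,\ z\in\C_+,\ d_i(z)\ge1,\ d_{i+1}(z)\ge1\},\\
j_0&=\#\{i:1\le i<n,\ d_i(0)\ge2,\ d_{i+1}(0)\ge2\},\\
j_1&=\#\{i:1\le i<n,\ i\text{ even},\ d_i(0)\ge4\}.
\end{align*}

\begin{thm}
\label{thm_sreg}
A fibre $\Phi^{-1}(c)\subset\fso(n)$ contains strongly regular elements if and only if $\min(d_i(0),d_{i+1}(0))\le2$ for all $i<n$. In that case exactly $2^{j_++j_0+j_1}$ of its irreducible components contain them.
\end{thm}

\begin{proof}
We need only consider strata on which all corners are regular. These have defect zero. In the notation of (\ref{eq_border}), the remaining condition is that no nonzero $\xi\in\fso(i-1)$ commutes with $y$ and kills $u$. It splits into a condition on each factor of (\ref{eq_sofibre}). Write $d=d_{i-1}(z)$ and $d'=d_i(z)$.

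Let $z\in\C_+$. Then $V_z$ is cyclic, and the condition is that $\phi_z$ generates $V_z^\vee$ or $u_z$ generates $V_z$. We have $\nu^i(z)=(r)$ with $0\le r\le\min(d,d')$. If $r=0$, then $\phi_z$ generates. Let $r>0$, so that it does not. By (\ref{eq_u}), $u_z$ never generates if $r<\min(d,d')$, and always generates if $r=d'<d$. If $r=d$, it runs over a dense subset of $V_z$. So the condition holds on a dense open subset of the factor if $r\in\{0,\min(d,d')\}$, and nowhere otherwise. In all, there are $2^{j_+}$ choices for the partitions $\nu^i(z)$.

Let $z=0$, and let $T=T_i(x)\cap V_0$. This is the orthogonal complement in $V_0$ of the submodule generated by the component of $u$ in $V_0$. The elements $\xi\in\fso(V_0)=\wedge^2V_0$ in question form the kernel of the nilpotent operator $y$ on $\wedge^2T$. So the condition is $\dim T\le1$. It holds if $\min(d,d')\le1$, since $\dim T\le\min(d,d')$. In the other cases we apply Proposition \ref{prop_equations} to the types $\mu$ and $\lambda$ of $y$ and $x$ at $0$.
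\begin{itemize}
\item If $\mu=(1,1)$ and $d'\ge3$, then $v(u_1)=0$, so $\dim T=1$.
\item If $d\ge3$ and $\lambda=(1,1)$, then $v(u_d)=1$, so $\dim T=1$.
\item If $d,d'\ge3$, then either $\mu=(d)$ and $e_d\ge2$, or $\mu=(d-1,1)$ and $e_{d-1}\ge1$. In both cases $\dim T\ge2$.
\end{itemize}
This proves the first assertion. By (\ref{eq_tower}), when the condition on $d(0)$ holds, the strongly regular elements are dense in each of the $2^{j_+}$ strata found above.

In the graph of any of these strata, the only edges join parts equal to $1$ in consecutive rows. So $\cl(P)$ is the number of vertices in rows $i<n$ that are not joined to row $i+1$. There are $\pi(c)$ of these with $i$ odd and $d_{i+1}(0)=0$. There are $j_1$ with $i$ even and part greater than $1$. The rest correspond to the $j_0$ indices with $d_i(0),d_{i+1}(0)\ge2$. Hence $\cl(P)-\pi(c)=j_0+j_1$, and Theorem \ref{thm_so} gives the count.
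\end{proof}

\end{document}
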